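\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Delta-wye reduction with terminals]
{Positive braids and the cost of delta-wye reduction with terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a planar graph with $n$ edges and three terminals can be
reduced to a graph on its terminals by $O(n^{3/2})$ series-parallel and
delta-wye transformations. This is the bound conjectured by Feo and Provan,
previously known for two terminals. The proof rewrites pieces of the medial
graph as positive braids.

We then show that three terminals is the limit. With four, $\Omega(n^2)$
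transformations may be needed to come within any given factor of the least
possible size, even if the transformations are free to destroy planarity.
For graphs with $k$ terminals on a closed surface $S$, the exponent jumps
exactly at $k=2\chi(S)$.
\end{abstract}

\maketitle

\section{Prelude}\label{prelude}

A resistor network is a graph with some distinguished vertices, its
\emph{terminals}. Six classical operations change the graph while allowing
the behavior at the terminals to be preserved:
\begin{enumerate}
\item delete a loop;
\item delete a non-terminal vertex of degree one;
\item delete one of two parallel edges;
\item replace a non-terminal vertex of degree two, having two distinct
neighbors, by an edge between them;
\item replace a non-terminal vertex of degree three, having three distinct
neighbors, by a triangle on them;
\item replace the edges of a triangle by a new vertex joined to its three
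vertices.
\end{enumerate}
We call (1)--(4) \emph{reductions}, (5)--(6) \emph{exchanges}, and all six
\emph{transformations}. They make no reference to an embedding. We write
$\mu(G)$ for the least number of edges in a graph obtainable from $G$ by
transformations.

A reduction lowers the number of edges and an exchange preserves it. The
length of a simplification is therefore governed by the exchanges needed to
expose the next reduction. This paper shows how that length depends on the
number of terminals.

\subsection{Three terminals}
The Feo--Provan conjecture \cite{FP,Gi,ACGP} asserts that $O(n^{3/2})$
transformations suffice for a planar graph with $n$ edges. Aranguri, Chang
and Fridman \cite{ACF} proved it for up to two terminals. Every planar
graph with three terminals can also be reduced to a graph on its terminals
\cite{Gi,GS}, and this fails for four. Our first result settles the
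remaining case.

\begin{theorem}\label{three}
Every connected planar graph with $n$ edges and three terminals can be
turned into a path or a triangle on its terminals by $O(n^{3/2})$
transformations. All intermediate graphs are planar.
\end{theorem}

For transformations that preserve planarity the exponent is optimal, even
without terminals \cite{CE,CCE}.

\subsection{Four terminals}
When complete reduction is impossible, the goal is to reach $\mu(G)$ edges,
or at least to come close.

\begin{theorem}\label{four}
For every $C\ge1$ there are $c>0$ and connected planar graphs $G$, with four
terminals and arbitrarily large number $n$ of edges, such that every
sequence of transformations from $G$ to a graph with at most $C(\mu(G)+1)$
edges has length at least $cn^2$.
\end{theorem}

The transformations here are unrestricted. A quadratic lower bound was known
for \emph{facial} transformations, in which every deleted cycle must bound a
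face of a given embedding \cite{CCE}. That bound already holds with two
terminals, where by \cite{ACF} it disappears once the restriction is
lifted. Theorem~\ref{four} remains true even if inverse reductions are
allowed.

\subsection{Other surfaces}
Both theorems are cases of one dichotomy.

\begin{theorem}\label{surfaces}
Let $S$ be a closed connected surface and let $k\ge0$. Consider the
connected graphs with $k$ terminals that embed in $S$.
\begin{enumerate}
\item[(a)] If $k<2\chi(S)$, then every such graph $G$ with $n$ edges can be
brought to at most $C_0(\mu(G)+1)$ edges by $O(n^{3/2})$ transformations,
where $C_0$ is an absolute constant.
\item[(b)] If $k\ge2\chi(S)$, then the conclusion of Theorem~\ref{four}
holds for this class.
\end{enumerate}
\end{theorem}

The threshold has a geometric meaning, which the proofs do not require. In
the medial picture a small loop around a terminal can be pulled across it,
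so a terminal behaves like a cone point of order two. The number
$\chi(S)-k/2$ is the Euler characteristic of the resulting orbifold.

\subsection{History and outline}
Reducibility of planar graphs without terminals goes back to Steinitz
\cite{St}, who introduced the medial graph. The two-terminal case was
conjectured by Akers and Lehman and proved by Epifanov \cite{Ep}. Truemper
\cite{Tr} gave a proof by graph minors, and Feo and Provan \cite{FP} gave a
quadratic bound. The three-terminal case is due to Gitler \cite{Gi}; see
also \cite{GS}. Reducible graphs with four terminals are studied in
\cite{ACGP,DM}. Chang and de Mesmay \cite{CM} obtained polynomial bounds for
facial reduction with any number of terminals. To our knowledge, neither a
subquadratic bound for three terminals nor a quadratic lower bound for
unrestricted transformations has appeared.

Several ingredients are borrowed. Enlarging a graph in order to reduce it is
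Truemper's idea \cite{Tr}. Working in a disc with many crossings and a short
boundary, found by growing balls, follows Chang and Erickson \cite{CE}. Our
splitting arcs come from the fundamental-cycle argument of Lipton and Tarjan
\cite{LT}. The lower bound follows crossings by their winding numbers and
levels, as in Chang et al.\ \cite{C8}, after a passage from electrical moves
to homotopies due to Noble and Welsh \cite{NW} and developed in
\cite{CE,CCE}. The new steps are Lemma~\ref{peel}, which uses a terminal to
free a strand of a half twist at quadratic cost, and Lemma~\ref{rigid},
which exhibits graphs on which arbitrary transformations act as relations
between braid words.

In \S\ref{diagrams} we pass from graphs to curve diagrams. The braid
computations occupy \S\ref{braids}, and \S\ref{discs} applies them inside
discs. The upper bounds are proved in \S\ref{upper} and the lower bounds in
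\S\ref{lower}. Open questions are collected in \S\ref{postlude}.

\section{Graphs and diagrams}\label{diagrams}

\subsection{Minors}
Graphs may have loops and multiple edges. A \emph{minor} is obtained by
deleting edges and by contracting edges that do not join two terminals. A
vertex merged with a terminal becomes that terminal, and isolated
non-terminal vertices are ignored. The result of a reduction is a minor of
the original graph.

The following lemma is essentially in \cite{Tr,Gi,ACGP}. A proof is given in
Appendix~\ref{app}.

\begin{lemma}\label{minor}
Let $G'$ arise from $G$ by one transformation, and let $H$ be a minor of
$G$. Then $H$ can be turned into a minor of $G'$ either by one exchange or
by at most three reductions.
\end{lemma}

\subsection{Diagrams and moves}
A \emph{diagram} $\Gamma$ on a closed surface consists of
\begin{itemize}
\item finitely many closed curves, meeting in finitely many transverse
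double points, the \emph{crossings};
\item a black and white coloring of the faces, alternating across each edge;
\item finitely many \emph{marks}, which are points in black faces.
\end{itemize}
Diagrams are considered up to isotopy. The graph $G(\Gamma)$ has a vertex
for each black face and an edge for each crossing, joining the faces at its
two black corners. The graph $G^+(\Gamma)$ has in addition one terminal for
each mark, attached by a pendant edge to the face containing that mark.

A cellularly embedded connected graph $G$ with $n\ge1$ edges has a
\emph{medial diagram} $\Gamma$, which is connected, has $n$ crossings, and
satisfies $G(\Gamma)=G$. We put a mark at each terminal, so that $G$ is a
minor of $G^+(\Gamma)$.

A \emph{move} acts on a face which is a disc with at most three corners, at
distinct crossings:
\begin{enumerate}
\item[(M1)] a monogon containing at most one mark is erased, and the mark,
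if any, passes to the face opposite the monogon at its corner;
\item[(M2)] an unmarked bigon is shrunk to a single crossing;
\item[(M3)] one side of an unmarked triangle is pushed over the opposite
corner.
\end{enumerate}
To \emph{smooth} a crossing is to replace it by two disjoint arcs, in either
of the two ways. This deletes or contracts the corresponding edge.

We write $\Gamma\to\Gamma'$ for a sequence of moves. We write
$\Gamma\Rightarrow\Gamma'$ for a sequence of moves and inverse smoothings.
In both cases the \emph{cost} is the number of moves.

\begin{proposition}\label{transfer}
If $\Gamma\Rightarrow\Gamma'$ at cost $N$, then every minor of
$G^+(\Gamma)$ can be turned into a minor of $G^+(\Gamma')$ by at most $9N$
transformations. If the surface is the sphere, all intermediate graphs are
planar.
\end{proposition}

\begin{proof}
An inverse smoothing passes to a graph having the previous one as a minor.
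The move (M1) acts on $G^+$ by (1) or (2) if the monogon is unmarked, and by
(4) if it is marked. The move (M2) acts by (3) or (4), and (M3) by (5) or
(6), provided that the surrounding black faces are distinct. If some of them
coincide, the affected edges are attached to at most two other vertices. At
most three reductions then replace these edges by one edge or by none, and
give a minor of the new graph. Now apply Lemma~\ref{minor} at each step.
Every graph produced is a minor of the graph $G^+$ of some intermediate
diagram.
\end{proof}

Thus crossings may be added free of charge.

\subsection{Tangles}
The boundary of a disc is always taken transverse to the diagram and
disjoint from crossings and marks. The part of the diagram inside the disc
is a \emph{tangle}. We denote its number of crossings by $m$ and its number
of ends by $2b$. The boundary intervals between consecutive ends are the
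\emph{gaps}. The notations $\to$ and $\Rightarrow$ apply to tangles, with
all changes made inside the disc.

\section{Positive braids}\label{braids}

\subsection{The half twist}
Consider $w$ strands running from left to right, at positions $1,\dots,w$
counted from the bottom. The letter $s_i$ denotes a crossing of positions
$i$ and $i+1$, and a word denotes the corresponding tangle. Commuting $s_i$
and $s_j$ for $|i-j|\ge2$ is an isotopy. The replacement $s_is_i\to s_i$ is
a move (M2), and $s_is_{i+1}s_i\leftrightarrow s_{i+1}s_is_{i+1}$ is a move
(M3). Hence for $a<i\le e$ each of
\begin{equation}\label{runs}
\begin{aligned}
(s_es_{e-1}\cdots s_a)\,s_i&\ \leftrightarrow\ s_{i-1}\,(s_es_{e-1}\cdots s_a),\\
s_i\,(s_as_{a+1}\cdots s_e)&\ \leftrightarrow\ (s_as_{a+1}\cdots s_e)\,s_{i-1}
\end{aligned}
\end{equation}
is a single move. The \emph{half twist} is defined by
\[
\Delta_1=\text{the empty word},\qquad
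\Delta_w=\Delta_{w-1}\delta_w,\qquad \delta_w=s_{w-1}\cdots s_1 .
\]

It can be drawn with straight lines. Take $t_1<\dots<t_w$ and the lines
$y=-t_jx+t_j^2$. Lines $i$ and $j$ meet at $x=t_i+t_j$. So the last line
meets each of the others after that line has met all the rest, and by
induction the arrangement is $\Delta_w$. Reflection in the $y$-axis gives a
family of the same form. Therefore $\Delta_w$ is left-right symmetric, and
\begin{equation}\label{reverse}
\Delta_w=(s_1\cdots s_{w-1})\,\Delta_{w-1}.
\end{equation}

\begin{lemma}\label{absorb}
For $1\le i<w$ one has $\Delta_ws_i\to\Delta_w$ and
$s_i\Delta_w\to\Delta_w$, each at cost $i$.
\end{lemma}

\begin{proof}
One move gives $\delta_ws_1\to\delta_w$. For $i\ge2$, one move gives
$\Delta_{w-1}\delta_ws_i\to\Delta_{w-1}s_{i-1}\delta_w$, and induction
applies. The second statement is the mirror image of the first.
\end{proof}

\subsection{Gluing}
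An unmarked tangle is \emph{standard} if it is a copy of some $\Delta_w$.
Any of the $2w$ gaps may serve as the top, and we call this choice the
\emph{position} of the tangle.

\begin{lemma}\label{glue}
\begin{enumerate}
\item[(a)] A standard tangle with $2w$ ends can be taken by $\Rightarrow$ to
the standard tangle in any other position at cost $O(w^3)$.
\item[(b)] Suppose an arc divides a tangle $T$ with $2b\ge2$ ends into
standard tangles with $2b_1$ and $2b_2$ ends. Then $T\Rightarrow\Delta_b$ at
cost at most $C_1(b_1+b_2)^3$, for an absolute constant $C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every word $\beta$ on $w$ strands is a smoothing of $\Delta_w\beta$. By
Lemma~\ref{absorb},
\begin{equation}\label{word}
\beta\Rightarrow\Delta_w\quad\text{at cost at most }w|\beta|.
\end{equation}
For (a), rotate the line arrangement until the desired gap points upward. It
is then a word of length $\binom w2$, and \eqref{word} applies.

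For (b), put $w=b_1+b_2$. First glue the two pieces only along the gaps at
one end of the arc. By (a) we may take these gaps to be the top of one piece
and the bottom of the other. The result is a word on $w$ strands of length
at most $w^2$, which we replace by $\Delta_w$ using \eqref{word}.

The rest of the gluing joins $w-b$ pairs of ends by nested arcs around one
gap. By (a), make this gap the top. The innermost arc then joins the two
ends at position $w$. Since $s_{w-1}$ occurs only once in
$\Delta_w=\Delta_{w-1}s_{w-1}\delta_{w-1}$, this arc closes a monogon.
Erasing it leaves $\Delta_{w-1}\delta_{w-1}$, which passes to $\Delta_{w-1}$
at cost $O(w^2)$. Repeat this for each of the nested arcs.
\end{proof}

\subsection{Rainbows}
The \emph{rainbow} $R=R_w$ consists of $w$ nested arcs attached to the left
of a word on $W=2w$ strands. It joins position $i$ to position $W+1-i$, and
there is a mark inside the innermost arc. A crossing can slide around the
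rainbow, and the middle letter closes a marked monogon. Hence
\begin{equation}\label{rainbow}
Rs_i=Rs_{W-i},\qquad Rs_w\to R .
\end{equation}
Both rules are invariant under the top-bottom reflection
$s_i\mapsto s_{W-i}$. Let $\Delta'$ denote the half twist $\Delta_{W-2}$
placed on positions $2,\dots,W-1$.

\begin{lemma}\label{peel}
For $w\ge2$ one has $R\,\Delta_W\to R\,s_{W-1}\Delta'$ at cost $O(w^2)$.
\end{lemma}

\begin{proof}
We first show that, for $1\le a\le w$,
\begin{equation}\label{unwind}
R\,(s_as_{a+1}\cdots s_{W-1})\ \to\ R\,(s_1s_2\cdots s_{W-a-1})
\end{equation}
at cost at most $w$. For $i<w$, \eqref{rainbow} and \eqref{runs} give
\[
Rs_i(s_{i+1}\cdots s_{W-1})=Rs_{W-i}(s_{i+1}\cdots s_{W-1})
\to R(s_{i+1}\cdots s_{W-1})s_{W-i-1}.
\]
Applying this for $i=a,\dots,w-1$ yields
$R(s_w\cdots s_{W-1})(s_w\cdots s_{W-a-1})$, where the last factor is empty
if $a=w$. Erase the first $s_w$. Then slide $s_{w+1}\cdots s_{W-1}$ around
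the rainbow, where it becomes $s_1\cdots s_{w-1}$. This proves
\eqref{unwind}.

By \eqref{reverse}, \eqref{unwind} with $a=1$, and Lemma~\ref{absorb},
\[
R\Delta_W=R(s_1\cdots s_{W-1})\Delta_{W-1}
\to R(s_1\cdots s_{W-2})\Delta_{W-1}\to R\Delta_{W-1}.
\]
Passing each letter of $\Delta_{W-2}$ through $\delta_{W-1}$ by
\eqref{runs} gives $\Delta_{W-1}\to(s_{W-2}\cdots s_1)\Delta'$. The
top-bottom reflection of \eqref{unwind} with $a=2$ gives
\[
R(s_{W-2}\cdots s_1)\Delta'\to R(s_{W-1}s_{W-2}\cdots s_3)\Delta'.
\]
Finally $\Delta'$ absorbs every letter of this run except $s_{W-1}$. Each
stage costs $O(w^2)$.
\end{proof}

After this operation the bottom position has no crossing and the top
position has exactly one. Joining their right ends therefore closes a
monogon.

\section{Reduction inside a disc}\label{discs}

\subsection{Crowded and lean discs}
A tangle is \emph{anchored} if it is nonempty and each of its connected
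components meets the boundary. If a diagram is connected, or a tangle is
anchored, then every disc in it with $b\ge1$ carries an anchored tangle. All
discs in this section are assumed to carry anchored tangles.

\begin{definition}
A disc with at most one mark is \emph{crowded} if $m>4b^2$. A disc with at
most one mark is \emph{lean} if none of its subdiscs with fewer crossings is
crowded.
\end{definition}

Subdiscs of lean discs are lean. A crowded disc with the fewest possible
crossings is lean.

\begin{lemma}\label{depth}
In a lean disc $D$, every crossing is joined to $\partial D$ by a path of
$O(\sqrt m)$ edges. Every face is joined to $\partial D$ by an arc meeting
the tangle $O(\sqrt m)$ times.
\end{lemma}

\begin{proof}
Let $B_r$ be the set of crossings at distance at most $r$ from a given
crossing, measured along the tangle. Suppose that no edge from $B_r$ reaches
$\partial D$. Take a thin neighborhood of the subgraph induced on $B_r$ and
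fill in its holes. This gives a disc $D'\subset D$, with $2b'$ ends. We have
$b'\ge1$ because the tangle is anchored.

The edges through $\partial D'$ lead to crossings of $B_{r+1}$ outside $D'$.
So $D'$ has fewer crossings than $D$, and $|B_r|\le4b'^2$. A crossing
receives at most four edges, whence
\[
|B_{r+1}|\ge|B_r|+\tfrac12b'\ge|B_r|+\tfrac14|B_r|^{1/2}.
\]
It follows that $|B_{r+1}|^{1/2}\ge|B_r|^{1/2}+\frac1{10}$, and this can
happen at most $10\sqrt m$ times.

A face either meets $\partial D$ or has a corner. In the second case, draw
an arc alongside the path from that corner to $\partial D$.
\end{proof}

\begin{lemma}\label{split}
There is a constant $K\ge1$ with the following property. Let $D$ be an
unmarked lean disc, and let $X$ be its set of crossings or its set of ends,
with $|X|\ge2$. Then some arc meeting the tangle at most $K\sqrt{m+1}$ times
divides $D$ into two discs, each containing at least $|X|/5$ points of $X$.
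\end{lemma}

\begin{proof}
The tangle and $\partial D$ together form a connected plane graph of maximum
degree at most four. Take a breadth-first spanning tree $Z$ of its dual,
rooted at the exterior of $D$. By Lemma~\ref{depth}, $Z$ has depth
$O(\sqrt{m+1})$. The edges not crossed by $Z$ form a spanning tree $Y$ of
the plane graph.

Choose a vertex of $Y$ whose removal leaves components with at most $|X|/2$
points of $X$ each. One of these components has at least
$\lceil(|X|-1)/4\rceil\ge|X|/5$ points. The edge leading to it determines,
together with $Z$, a simple dual cycle that separates $X$ in the required
proportion.

If this cycle passes through the root, its part in $D$ is the desired arc.
Otherwise, connect it to $\partial D$ by a thin band along the path of $Z$
that starts at its vertex nearest the root. In both cases the number of
intersections is at most twice the depth of $Z$, plus one.
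\end{proof}

\subsection{The unmarked case}

\begin{proposition}\label{unmarked}
The tangle $T$ in an unmarked lean disc satisfies $T\Rightarrow\Delta_b$ at
cost $O(m^{3/2}+b^3)$.
\end{proposition}

\begin{proof}
We prove the bound $Am^{3/2}+Bb^3$ by lexicographic induction on $(m,b)$.

There are finitely many tangles with $m\le1$ and $b<100K\sqrt{m+1}$. Each is
assembled by gluing copies of $\Delta_1$ and at most one copy of $\Delta_2$
along arcs, so Lemma~\ref{glue} applies. Choose $B\ge5C_1$ large enough to
cover these cases.

In the other cases we split the disc by Lemma~\ref{split}, treat the two
pieces by induction, and join them by Lemma~\ref{glue}. Let
$\ell\le K\sqrt{m+1}$ be the number of intersections on the splitting arc.
Then $m_1+m_2=m$ and $b_1+b_2=b+\ell$.

If $b\ge100K\sqrt{m+1}$, split the set of ends. Then $\ell\le b/100$, so
\[
b_1^3+b_2^3\le(0.805^3+0.205^3)\,b^3<0.54\,b^3 .
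\]
The joining costs at most $2C_1b^3$. The total is at most
$Am^{3/2}+(0.54B+2C_1)b^3$, as required.

If $b<100K\sqrt{m+1}$ and $m\ge2$, split the set of crossings. Then
\[
m_1^{3/2}+m_2^{3/2}\le(0.8^{3/2}+0.2^{3/2})\,m^{3/2}<0.81\,m^{3/2}.
\]
The remaining terms add up to at most $(B+C_1)(b+\ell)^3$. This is at most
$0.19Am^{3/2}$ once $A$ is large in terms of $B$, $C_1$ and $K$.
\end{proof}

\subsection{The marked case}

\begin{proposition}\label{marked}
The tangle $T$ in a lean disc with one mark satisfies
$T\Rightarrow R_b\Delta_{2b}$ at cost $O(m^{3/2}+b^3)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{depth}, a simple arc with $O(\sqrt m)$ intersections joins the
mark to the boundary. Prolong it in a collar of the boundary across $b$ or
$b+1$ further strands, so that its number $j$ of intersections satisfies
$j\ge b$ and $j\equiv b\pmod 2$. Put $w=(j+b)/2$. Then
$b\le w=O(\sqrt m+b)$.

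Removing a thin neighborhood of the arc leaves an unmarked lean disc with
$4w$ ends. Replace its tangle by $\Delta_{2w}$, using
Proposition~\ref{unmarked}. The removed neighborhood contributes $j$ nested
arcs around the mark. Choose the position of $\Delta_{2w}$ so that the
innermost $w$ of them form $R_w$. The other $w-b$ arcs pass around the
outside of $R_w$. They join the right ends $i$ and $2w+1-i$, for
$1\le i\le w-b$.

If $w>b$, apply Lemma~\ref{peel}. The face between the $w$th and the
$(w+1)$st of the nested arcs is now an unmarked monogon, with its corner at
$s_{2w-1}$. Erasing it removes these two arcs and the two extreme positions.
What remains is the same configuration with $w-1$ in place of $w$. The step
costs $O(w^2)$, and we repeat it until $w=b$.
\end{proof}

\subsection{Removing crowded discs}

\begin{proposition}\label{thin}
Let $\Gamma$ be a connected diagram, or an anchored tangle, with $n$
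crossings. Then $\Gamma\Rightarrow\Gamma'$ at cost $O(n^{3/2})$, where
$\Gamma'$ is connected, respectively anchored, has at most $n$ crossings,
and contains no crowded disc.
\end{proposition}

\begin{proof}
Take a crowded disc with the fewest crossings. It is lean. By
Proposition~\ref{unmarked} or~\ref{marked}, its tangle can be replaced by a
connected one with fewer than $2b^2<m/2$ crossings, at cost $O(m^{3/2})$.
This preserves connectedness, respectively anchoredness. It costs
$O(\sqrt n)$ for each crossing removed. Repeat until no crowded disc is
left.
\end{proof}

\section{Upper bounds}\label{upper}

\subsection{The sphere: proof of Theorem~\ref{three}}
Start with the medial diagram, with marks $p_1,p_2,p_3$, and apply
Proposition~\ref{thin}. Call the result $\Gamma$.

We claim that $\Gamma$ has diameter $O(\sqrt n)$ as a graph. Let $x$ and $y$
be crossings at distance $L\ge2$, and put $r=\lfloor L/2\rfloor$. Take a
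thin neighborhood of the subgraph induced on the crossings within distance
$r$ of $x$. One of its boundary circles separates $x$ from $y$. Every path
from $x$ or $y$ to this circle has at least $r-1$ edges. Since there are
only three marks, one side of the circle contains at most one. That side is
a lean disc, so $r=O(\sqrt n)$ by Lemma~\ref{depth}.

Consequently any two faces are joined by an arc with $O(\sqrt n)$
intersections. Join $p_3$ to $p_1$ by a simple arc of this kind, avoiding
$p_2$. Join $p_2$ to $p_3$ by another, which on approaching the first runs
alongside it to $p_3$. Both arcs meet $\Gamma$ an even number of times,
since the marks lie in black faces. Pushing a finger of an arc across
$\Gamma$ adds two intersections. We may therefore assume that both arcs have
the same even number $w\ge2$ of intersections, with $w=O(\sqrt n)$.

The complement of a thin neighborhood of the two arcs is an unmarked lean
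disc with $4w$ ends. By Proposition~\ref{unmarked} and
Lemma~\ref{glue}(a), at cost $O(n^{3/2})$ we reach
\[
P_w=R_w\,\Delta_{2w}\,\overline R_w .
\]
Here $\overline R_w$ is a rainbow on the right. The two rainbows contain
$p_1$ and $p_2$, and $p_3$ lies in the outer face.

Apply Lemma~\ref{peel} on the left. The outer face becomes a monogon
containing only the mark $p_3$. Erase it. We obtain the curves of $P_{w-1}$,
but $p_3$ has passed to the face just below the erased crossing.

Suppose $w\ge4$. Then $p_3$ lies between the two outermost arcs of
$R_{w-1}$. Apply the left-right mirror image of Lemma~\ref{peel} to
$\Delta_{2w-2}\overline R_{w-1}$, in a disc that avoids the left rainbow.
The outer face is again a monogon, now unmarked. The face across its only
edge contains $p_3$, and it becomes the outer face when the monogon is
erased. Thus
\[
P_w\to P_{w-2}\quad\text{at cost }O(w^2),
\]
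with all three marks in their proper places.

We reach $P_2$ at total cost $O(w^3)=O(n^{3/2})$. For $w=2$, the first half
of the step above gives a figure eight, with $p_1$ and $p_3$ in one lobe and
$p_2$ in the other. Its graph $G^+$ is a tree with four edges.

By Proposition~\ref{transfer}, $O(n^{3/2})$ transformations take $G$,
through planar graphs, to a minor of this tree. That minor is connected,
because transformations preserve connectedness. At most two further
transformations remove its non-terminal vertices. \qed

\subsection{The projective plane: proof of Theorem~\ref{surfaces}(a)}
The hypothesis means that $S$ is the sphere and $k\le3$, or that $S$ is the
projective plane and $k\le1$. Graphs with at most two vertices need only
reductions. Any other planar graph is covered by Theorem~\ref{three}, after
declaring further vertices to be terminals.

So let $G$ be a nonplanar graph in the projective plane; the embedding is
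then cellular. Its \emph{face-width} $f$ is the least number of
intersections of $G$ with a noncontractible closed curve. The minimum is
attained by a simple curve that meets $G$ only at vertices and crosses the
medial diagram $2f$ times. Cutting along this curve gives a disc with $b=2f$
and at most one mark, carrying an anchored tangle. After
Proposition~\ref{thin}, this disc is not crowded. Hence $O(n^{3/2})$
transformations bring $G$ to at most $16f^2+1$ edges.

It remains to show that
\begin{equation}\label{width}
\mu(G)\ge2f^2-f\qquad\text{if }f\ge4 .
\end{equation}
Randby \cite{Ra} proved that all minor-minimal embeddings of face-width $f$
in the projective plane arise from the $f\times f$ projective grid by
exchanges, and so have $2f^2-f$ edges. It is therefore enough to show that
the property of having a minor $H$ embedded with face-width at least $f$
survives a transformation. Terminals are disregarded here.

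Lemma~\ref{minor} prescribes transformations of $H$. Those of types (2),
(4) and (5) can be performed in the surface. Each of the others acts on a
cycle of length at most three, which bounds a disc because $f\ge4$. Delete
everything strictly inside that disc, and then perform the transformation in
the surface. This only passes to a further minor, on which we continue by
Lemma~\ref{minor}.

Each change takes place in a disc whose boundary meets the graph in at most
three vertices. Afterwards, any two of these vertices are joined inside the
disc by a path avoiding the third. An arc across the disc can thus be pushed
to its boundary without gaining intersections, so the face-width has not
dropped. This proves \eqref{width}, and $C_0=145$ suffices. \qed

\begin{remark}
If there is no terminal and $f\ge4$, we can reach the exact minimum. One
more application of Proposition~\ref{unmarked} replaces the tangle by
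$\Delta_{2f}$, which has $2f^2-f$ crossings. The cost is $O(n^{3/2})$, since
$f^2\le n$.
\end{remark}

\section{Closed braids and lower bounds}\label{lower}

\subsection{The examples}
In this section $m\ge3$ denotes a number of strands. In the cylinder
$(\R/8\Z)\times[-1,m+2]$, draw
\begin{itemize}
\item eight \emph{bars} $\{j\}\times[-1,m+2]$, which divide the cylinder
into eight \emph{sectors};
\item two \emph{guards}, the circles at heights $0$ and $m+1$;
\item between the guards, the closed braid on $m$ strands given by a cyclic
word $\beta$.
\end{itemize}
The bars divide $\beta$ into eight blocks, possibly empty. We regard this
division as part of $\beta$, and commute distant letters freely inside a
block. Color the faces alternately.

A boundary circle may be closed up in two ways. A \emph{fold} identifies its
points under the reflection that fixes the midpoints of two opposite black
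intervals. The two faces containing these midpoints become terminals. A
\emph{cross-cap} identifies antipodal points. Alternatively, the two
boundary circles may be glued to each other by a rotation that matches bars
and colors. We obtain diagrams on four surfaces:
\begin{center}
\begin{tabular}{llc}
gluing & surface & terminals\\ \hline
two folds & sphere & $4$\\
a fold and a cross-cap & projective plane & $2$\\
two cross-caps & Klein bottle & $0$\\
circle to circle & torus & $0$
\end{tabular}
\end{center}
Fix one of these gluings, and let $G_\beta$ be the graph $G(\Gamma)$ of the
diagram, with the stated terminals. It is connected and has $|\beta|+8m+16$
edges.

Consider three operations on $\beta$:
\begin{enumerate}
\item[(W1)] $s_is_i\to s_i$ inside a block;
\item[(W2)] $s_is_{i+1}s_i\leftrightarrow s_{i+1}s_is_{i+1}$ inside a block;
\item[(W3)] moving a letter across an adjacent bar.
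\end{enumerate}

\begin{lemma}\label{rigid}
Each of \emph{(W1)--(W3)} acts on $G_\beta$ by a transformation. Conversely,
every reduction of $G_\beta$ is given by \emph{(W1)}. If $G_\beta$ has no
parallel edges, every exchange is given by \emph{(W2)} or \emph{(W3)}.
\end{lemma}

\begin{proof}
Call a face \emph{inner} if it lies between the guards, and \emph{outer}
otherwise. An inner face lies in one sector. It has a \emph{level}
$i\in\{0,\dots,m\}$, the number of braid strands below it. Edges between
inner vertices are of three kinds:
\begin{itemize}
\item \emph{horizontal}: a letter $s_i$ joining consecutive faces of level
$i$ in a sector;
\item \emph{vertical}: a letter $s_i$ joining faces of levels $i-1$ and
$i+1$ in a sector;
\item \emph{diagonal}: a crossing on a bar, changing both the sector and the
level by one.
\end{itemize}
Every other edge is a crossing on a guard, and joins an inner vertex to an
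outer one. In particular there are no loops.

\emph{Vertices of small degree.} An outer vertex is a terminal or has degree
four. An inner face of level $i$ has at each end either one corner, at a
letter $s_i$, or two corners, on a bar. It has one more corner for each
letter $s_{i\pm1}$ along its sides. So the inner faces with at most three
corners are exactly those on which (W1)--(W3) act. The black faces around
such a face are distinct, by the list of edges above. This proves the first
assertion, and the converse for transformations of types (2), (4) and (5).

\emph{Short cycles.} The edges at an outer vertex lead to distinct faces of
level $0$ or $m$. Those of equal level lie in different sectors of the same
parity. Since $m\ge3$, no two of these neighbors are adjacent. A cycle of
length at most three therefore has only inner vertices. It has either no
diagonal edge, or two diagonal edges on the same bar.

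Suppose it has none. The horizontal edges form disjoint paths, so the cycle
has exactly two vertical edges. These are two letters $s_i$ in one block.
The total number of letters $s_{i-1}$ and $s_{i+1}$ between them is zero for
a $2$-cycle and one for a $3$-cycle.

Suppose it has two. They lead from a face of some level $i$ to the faces of
levels $i-1$ and $i+1$ across the bar. The cycle is then a triangle. Its
third edge is a letter $s_i$ with no letter $s_{i\pm1}$ between it and the
bar.

Thus parallel edges belong to a power $s_i^r$ inside a block, and deleting
one of them is (W1). For a triangle of either kind, a further letter $s_i$
in the interval just described would be parallel to one of its edges. In the
absence of parallel edges, every triangle therefore bounds a white face, and
its exchange is (W2) or (W3).
\end{proof}

\begin{proposition}\label{words}
Suppose that $G_\beta$ is a minor of $G$, and that $N$ transformations or
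inverse reductions take $G$ to $G'$. Then \emph{(W1)--(W3)}, with at most
$N$ uses of \emph{(W2)}, take $\beta$ to a word $\beta'$ such that
$G_{\beta'}$ is a minor of $G'$.
\end{proposition}

\begin{proof}
Before each step, use (W1) to remove all parallel edges from the current
minor. For a transformation, apply Lemmas~\ref{minor} and~\ref{rigid}. An
inverse reduction requires no change.
\end{proof}

\subsection{Proof of Theorems~\ref{four} and~\ref{surfaces}(b)}
Put $\gamma=s_1s_2\cdots s_{m-1}$. We postpone the proof of the following
lemma to \S\ref{count}.

\begin{lemma}\label{transport}
Let $q\ge2$ be prime to $m$.
\begin{enumerate}
\item[(a)] The operations \emph{(W1)--(W3)} can take $\gamma^q$ to $\gamma$.
\item[(b)] Any sequence of these operations taking $\gamma^q$ to a word of
length at most $q(m-1)/2$ uses \emph{(W2)} at least $qm(m-6)/96$ times.
\end{enumerate}
\end{lemma}

Given $C$, fix an integer $q>18C$. Let $m$ be large and prime to $q$, and
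take $G=G_{\gamma^q}$. It has $n=q(m-1)+8m+16$ edges, and $\mu(G)\le9m+15$
by part (a). For large $m$,
\[
C(\mu(G)+1)\le q(m-1)/2 .
\]
Suppose $N$ steps bring $G$ to at most $C(\mu(G)+1)$ edges. Then the word
$\beta'$ of Proposition~\ref{words} has length at most $q(m-1)/2$. By part
(b), $N\ge qm(m-6)/96\ge cn^2$, where $c>0$ depends only on $q$. The gluing
with two folds gives Theorem~\ref{four}.

The other gluings give Theorem~\ref{surfaces}(b) for the remaining rows of
the table. Every closed surface with $\chi\le0$ has the torus or the Klein
bottle as a connected summand, so one of these examples embeds in it.
Finally, further terminals can be attached by pendant edges to an outer
vertex. The operations of part (a) never remove that vertex, so the upper
bound on $\mu$ grows by at most $k$. Forgetting that the new vertices are
terminals leaves a graph with $G_{\gamma^q}$ as a minor, so
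Proposition~\ref{words} still applies. \qed

\subsection{Proof of Lemma~\ref{transport}}\label{count}
Because of (W3), we may forget the bars and work with cyclic words.

Part (a) is a cyclic-shift argument of the kind used in \cite{GP}. Consider
a cyclic word $\gamma s_ju$. If $j=m-1$, then (W1) gives $\gamma u$. If
$j<m-1$, then \eqref{runs} gives $s_{j+1}\gamma u$, which is the cyclic word
$\gamma us_{j+1}$. Each step removes a letter or raises its index, so the
process ends at $\gamma$.

For part (b) we follow a subword of \emph{active} letters. Initially all
letters are active.
\begin{itemize}
\item If both letters of a step (W1) are active, we cancel them from the
subword. We do the same if exactly the two outer letters of a step (W2) are
active.
\item If all three letters of a step (W2) are active, we apply that relation
to the subword.
\item In every other case, the active letters involved form a word of length
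at most two which also occurs in the replacement. We activate that
occurrence, and the subword is unchanged.
\end{itemize}
Thus the active subword changes only by commutations, braid relations and
cancellations of pairs $s_is_i$. The word $\gamma$ sends position $j$ to
position $j-1$ modulo $m$. Since $q$ is prime to $m$, the closed braid of
the active subword is at all times a single curve, winding $m$ times around
the cylinder.

Give a crossing $x=s_i$ of this curve the \emph{level} $i$. Leave $x$ along
the ascending strand and follow the curve until it first returns to $x$. Let
$\tau(x)\in\{1,\dots,m-1\}$ be the number of turns made. We use three facts.
\begin{enumerate}
\item[(i)] In a braid relation, identify each crossing by the pair of local
strands that form it. Then each of the three crossings keeps its value of
$\tau$ and changes its level by one. The other crossings keep both.
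\item[(ii)] If $x$ and $y$ are cancelled together, they have the same level
and $\tau(x)+\tau(y)=m$, because the strand ascending at $x$ descends at
$y$. The other crossings keep their levels and their values of $\tau$.
\item[(iii)] In $\gamma^q$, a crossing of level $i$ satisfies
$q\tau\equiv-i\pmod m$. Indeed, its ascending strand enters the relevant
copy of $\gamma$ at position $1$, and its descending strand at position
$i+1$. Each turn lowers the position by $q$ modulo $m$.
\end{enumerate}

By these facts, two crossings cancelled together started at levels $i$ and
$m-i$ for some $i$. Between them they have travelled at least $|m-2i|$
levels, which is the sum of their initial distances from $m/2$.

At least $q(m-1)/2$ crossings are cancelled. At most $q(m/4+1)$ crossings
start at distance less than $m/8$ from level $m/2$. The total distance
travelled is therefore at least
\[
q\Bigl(\frac m4-\frac32\Bigr)\frac m8=\frac{qm(m-6)}{32}.
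\]
By (i), each use of (W2) contributes at most three to this total. \qed

\section{Postlude}\label{postlude}

We end with some questions that our arguments do not decide.

\smallskip\noindent\emph{1. One terminal in the projective plane.}
Here we come only within a constant factor of $\mu(G)$. Can the exact
minimum be reached in $O(n^{3/2})$ transformations?

\smallskip\noindent\emph{2. Completely reducible graphs.}
The graphs of \S\ref{lower} never lose the edges on their bars. Does every
graph that can be reduced to a single vertex, planar or not, admit such a
reduction of length $O(n^{3/2})$? We do not know a polynomial bound in this
generality.

\smallskip\noindent\emph{3. Running time.}
We have counted transformations and have not estimated the time needed to
find them. It would be useful to locate the discs of
Proposition~\ref{thin} within the same bound.

\appendix
\section{Transformations of minors}\label{app}

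\begin{proof}[Proof of Lemma~\ref{minor}]
Let $F$ be the set of at most three edges on which the transformation acts.
Deletions and contractions commute, so in forming $H$ we may treat the edges
of $F$ first.

Suppose that all edges of $F$ survive in $H$. If their vertices remain
distinct, apply the same transformation to $H$. Otherwise the configuration
is attached to the rest of $H$ at one or two vertices. At most three
reductions remove it in the first case, and replace it by a single edge in
the second. The result is a minor of $G'$.

Now suppose that some edge of $F$ is deleted or contracted. We go through
the transformations in order.
\begin{itemize}
\item For (1) and (2), $H$ is already a minor of $G'$.
\item For (3), deleting one of the two edges gives $G'$. Contracting one
makes the other a loop, whose deletion gives a minor of $G'$. This is case
(1).
\item For (4), contracting one of the two edges gives $G'$. Deleting one
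leaves a vertex of degree one, whose deletion gives a minor of $G'$. This is
case (2).
\item For (5), let $v$ have neighbors $x,y,z$. Contracting $vx$ gives
$G'-yz$. After deleting $vx$, a reduction of type (4) gives $G'-xy-xz$. This
is case (4).
\item For (6), let $v$ be the new vertex on the triangle $xyz$. Deleting
$yz$ gives $G'/vx$. After contracting $yz$, a reduction of type (3) gives
$G'/vy/vz$. This is case (3).
\end{itemize}
All contractions in $G'$ used here are permitted, since $v$ is not a
terminal and, in the last case, $y$ and $z$ are not both terminals.
\end{proof}

\end{document}
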